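\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ncut}{N^{\mathrm{cut}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}

\title{Faster MAX-CUT on Graphs with Few Conflicting Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Hopkins, Rajaraman and Steurer approximate MAX-CUT within a factor $1-O(\eps)$ in time $(1/\eps)^{O(k)}\tO(n+m)$ when the normalized adjacency matrix has $k$ eigenvalues below $-\eps$. We replace this spectral hypothesis by a combinatorial one. Say that two fractional cuts \emph{conflict} if their midpoint cuts at least $\delta m$ fewer edges than they do on average, and let $N_\delta$ be the largest size of a pairwise conflicting family. We obtain the same approximation on every graph in time
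\[
\min\{N_\delta,\ (100/\eps)^{k/2}\}\cdot\poly(1/\eps)\cdot\tO(n),\qquad \delta=\Theta(\eps/\log(1/\eps)).
\]
The number $N_\delta$ can be bounded even when $k=\Omega(n)$. Under standard hypotheses, the linear dependence on $N_\delta$, the coefficient $1/2$ in the exponent, and the order of $\delta$ are all optimal.

The algorithm applies to every 2CSP. On constraint graphs with $k$ eigenvalues above $\eps^2$, it lowers the factor $(1/\eps)^{O(k/\eps^4)}$ in the earlier running time to $2^{O(k/\eps^2)}$. We also characterize graphs with few negative eigenvalues combinatorially, as the same authors asked.
\end{abstract}

\section{Introduction}

MAX-CUT has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$. It does have one on dense graphs and, more generally, on graphs with few large eigenvalues \cite{BRS11,GS11,OGT13}. Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS25} gave a particularly fast scheme of this kind. It loses a factor $1-O(\eps)$ and takes time $(1/\eps)^{O(k)}\tO(n+m)$, where $k$ counts the normalized eigenvalues below $-\eps$.

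The count $k$ reacts to features of a graph that hardly affect its cuts. For example, every isolated edge increases it by one. The authors of \cite{AHRS25} suggest that small $k$ should correspond to having few large cuts, and they ask for a combinatorial description. We study the algorithmic form of this suggestion:
\begin{quote}\centering
\emph{Can the time needed to approximate MAX-CUT be bounded by a count of cuts, with no hypothesis on eigenvalues? What is the best such bound?}
\end{quote}

We first fix notation. Let $G$ have vertex set $[n]$, $m$ edges, adjacency matrix $A$, degrees $d_i\ge1$ and degree matrix $D$. Parallel edges are allowed and loops are not. Put $\bar A=D^{-1/2}AD^{-1/2}$. The \emph{threshold ranks} $\rank_{\ge\eps}$ and $\rank_{\le-\eps}$ count the eigenvalues of a matrix in the indicated range. A 2CSP on $G$ has a table $\varphi_{ij}\in[0,1]^{q\times q}$ for each edge, with $\varphi_{ji}=\varphi_{ij}^\top$. A \emph{fractional assignment} $y=(y_1,\dots,y_n)$ gives each vertex a probability vector in $\R^q$, and $\cP$ is the set of all of them. The value of $y$ is
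\[
\Phi(y)=\frac1m\sum_{ij\in E}y_i^\top\varphi_{ij}y_j .
\]
This is the expected value when the labels are drawn independently, so the maximum $\OPT$ is attained by an ordinary assignment.

\begin{definition}[Conflict number]
Two fractional assignments $y,y'$ are in \emph{$\delta$-conflict} if
\[
\rho(y,y'):=\frac{\Phi(y)+\Phi(y')}2-\Phi\Big(\frac{y+y'}2\Big)\ \ge\ \delta .
\]
The \emph{conflict number} $N_\delta\ge1$ is the largest size of a family that is pairwise in $\delta$-conflict.
\end{definition}

In words, two solutions conflict if value is lost when each vertex copies one of them at random. For MAX-CUT, two cuts $S,T\subseteq[n]$ are in $\delta$-conflict exactly when
\[
e(S\setminus T,\,T\setminus S)-e(S\setminus T)-e(T\setminus S)\ \ge\ 2\delta m,
\]
where $e(\cdot,\cdot)$ and $e(\cdot)$ count edges between and within sets.

\paragraph{Our Contributions.}
We give an approximation algorithm for arbitrary 2CSPs whose running time is linear in the conflict number and near-linear in $n$. It needs no promise about its input. The same algorithm satisfies a spectral time bound that recovers the MAX-CUT theorem of \cite{AHRS25} and improves their 2CSP theorem. We prove matching lower bounds, and we describe which graphs have small conflict number or small negative threshold rank.

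\paragraph{Our Techniques, in Brief.}
Subspace enumeration is usually carried out with vertices weighted by degree. We let the algorithm choose the weights, by local search on the size of the enumeration. When the search stops, the relevant eigenvectors are spread evenly over the vertices. Random combinations of them then give as many pairwise conflicting solutions as there are points to enumerate, up to a constant factor.

\subsection{Results}

\paragraph{Arbitrary 2CSPs.}
Let $J=I-\one\one^\top/q$, and let $M$ be the $nq\times nq$ matrix in which each edge $ij$ contributes $J\varphi_{ij}J/\sqrt{d_id_j}$ to block $(i,j)$. This is the normalized label-extended matrix, compressed to vectors whose blocks sum to zero. Put
\[
V_\eps=\prod_{\lambda\ge\eps}10\sqrt{\lambda/\eps},
\]
where $\lambda$ runs over the eigenvalues of $M$ with multiplicity. Running times assume that the input is stored in adjacency arrays. An edge list can be put in this form in linear time.

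\begin{theorem}[Main theorem]\label{thm:main}
There are a constant $c>0$ and a randomized algorithm with the following property. Given any 2CSP and $0<\eps\le1/4$, with probability at least $0.9$ it finds an assignment of value at least $\OPT-O(\eps)$ in time
\[
\min\{N_\delta,V_\eps\}\cdot\poly(q/\eps)\cdot\tO(n),\qquad\text{where }\delta=\frac{c\,\eps}{q\log(q/\eps)} .
\]
\end{theorem}

\paragraph{MAX-CUT.}
For MAX-CUT we have $q=2$, $\OPT\ge1/2$ and $M=-\bar A\otimes J$, where $J$ has rank one. Theorem~\ref{thm:main} therefore specializes as follows.

\begin{theorem}[MAX-CUT]\label{thm:cut}
Let $G$ be any graph, $k=\rank_{\le-\eps}(\bar A)$ and $\delta=c'\eps/\log(1/\eps)$, for a suitable constant $c'>0$. With probability at least $0.9$, one can find a cut within a factor $1-O(\eps)$ of the maximum in time
\[
\min\{N_\delta,(100/\eps)^{k/2}\}\cdot\poly(1/\eps)\cdot\tO(n).
\]
\end{theorem}

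\begin{table}[ht]
\centering
\caption{Algorithms that approximate MAX-CUT within $1-O(\eps)$}
\smallskip
\begin{tabular}{|c|c|c|}
\hline
Work & Time & Meaning of $k$\\ \hline
\cite{BRS11} & $2^{O(k/\eps^4)}n^{O(1)}$ & $\rank_{\ge\eps^2}(\bar A)$\\
\cite{GS11} & $n^{O(k/\eps^2)}$ & $\rank_{\le-\eps}(\bar A)$\\
\cite{OGT13} & $2^{\tO(k^{1.5}/\eps^3)}+n^{O(1)}$ & $\sum_{|\lambda|>\eps}\lambda^2$\\
\cite{AHRS25} & $(1/\eps)^{O(k)}\tO(n+m)$ & $\rank_{\le-\eps}(\bar A)$\\ \hline
Theorem~\ref{thm:cut} & $\min\{N_\delta,(100/\eps)^{k/2}\}\poly(1/\eps)\tO(n)$ & $\rank_{\le-\eps}(\bar A)$\\ \hline
\end{tabular}
\end{table}

Small threshold rank implies small conflict number. We show in Section~\ref{sec:rank} that
\begin{equation}\label{eq:upper}
N_\delta\le(1+\delta^{-1/2})^{\rank_{\le-\delta}(\bar A)} .
\end{equation}
The conflict number also survives two operations that can raise the threshold rank to $\Omega(n)$.
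\begin{itemize}
\item \emph{Approximating cuts.} If every cut has the same value in $G$ and $G_0$ up to $\delta/4$, then $N_\delta(G)\le N_{\delta/2}(G_0)$. This applies to a uniform sample of $O(n/\delta^2)$ edges of $G_0$. For fixed $\delta$, such a sample of the complete graph already has $\Omega(n)$ eigenvalues equal to $-1$.
\item \emph{Adding a graph with no large cut.} If $G$ is obtained by adding a graph $H$ to $G_0$, and no cut of $H$ has more than $(|E(H)|+\delta m)/2$ edges, then again $N_\delta(G)\le N_{\delta/2}(G_0)$, by \eqref{eq:cutrho} below. Here $H$ may contain most of the edges of $G$.
\end{itemize}

\paragraph{2CSPs on Low Threshold Rank Graphs.}
A sharper comparison between the spectra of $M$ and $\bar A$ gives the next result. Under the same hypothesis and with the same error, \cite{AHRS25} need time $(1/\eps)^{O(k/\eps^4)}\poly(q)\tO(n+m)$.

\begin{theorem}\label{thm:csp}
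Let $k=\rank_{\ge\eps^2}(\bar A)$. For any 2CSP on $G$, with probability at least $0.9$ one can find an assignment of value at least $\OPT-O(q\eps)$ in time $2^{O(k/\eps^2)}\poly(q)\tO(n)$.
\end{theorem}

\paragraph{Optimality.}
One might hope for time $2^{O(k)}\poly(m/\eps)$ in Theorem~\ref{thm:cut}, or for $\delta=\Theta(\eps)$. We rule out both. Recall the randomized Strong Exponential Time Hypothesis (SETH): for every $c<1$ there is a $w$ such that $w$-SAT on $v$ variables has no bounded-error $O(2^{cv})$-time algorithm.

\begin{theorem}[The exponent]\label{thm:seth}
Assume randomized SETH. Fix $k$, $\alpha\ge0$ and $b\ge1$ with $\alpha+4b<(k-1)/2$. No bounded-error algorithm, given $\eps\le1/4$ and a simple graph with $\rank_{\le-\eps}(\bar A)\le k$, finds a cut of value at least $\OPT-\eps\log^2(1/\eps)$ in time $O(\eps^{-\alpha}m^b)$.

In particular, neither term of the minimum in Theorem~\ref{thm:cut} can be raised to a fixed power less than $1$, even if $\tO(n)$ is relaxed to $\poly(m)$.
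\end{theorem}

For constants $\eps,\delta$, call an algorithm \emph{$(\eps,\delta)$-adaptive} if on every input, with probability at least $2/3$, it finds value at least $\OPT-\eps$ within time $F(N_\delta)\poly(m)$. The function $F$ is arbitrary.

\begin{theorem}[The scale $\delta$]\label{thm:scale}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
\begin{enumerate}
\item[(a)] Under the Unique Games Conjecture, there is a constant $C$ such that MAX-CUT has no $(\eps,C\eps/\log(1/\eps))$-adaptive algorithm for any sufficiently small $\eps$.
\item[(b)] For every $c>0$ there are arbitrarily large $q$ such that 2CSPs over $[q]$ have no $(1/4,q^{-1+c})$-adaptive algorithm.
\end{enumerate}
\end{theorem}

A proof of the Unique Games Conjecture has been announced in \cite{Ope26}. Theorem~\ref{thm:scale} concerns algorithms that, like ours, are correct on all inputs. It does not cover algorithms that may fail when $N_\delta$ is large.

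\paragraph{Which Graphs Have Few Conflicting Cuts?}
For MAX-CUT, the conflict number measures the negative threshold rank that remains after a few vertices are discarded. Let $k_\eps^*$ be the least value of $\rank_{\le-\eps}$ among the matrices obtained from $\bar A$ by zeroing the rows and columns of a set $Z$ with $\sum_{i\in Z}d_i\le2\eps m$. Let $\Ncut_\delta\le N_\delta$ be the conflict number with only ordinary cuts allowed.

\begin{theorem}\label{thm:char}
For every graph and all $0<\eps,\delta\le1/4$:
\begin{enumerate}
\item[(a)] $N_{2\eps}\le(1+\eps^{-1/2})^{k^*_\eps}$, and $10^{k^*_\eps}\le96\,N_{c\eps^2/\log(1/\eps)}$ for a constant $c>0$.
\item[(b)] $\Ncut_{\delta/2}\ge\min\{N_\delta,\lfloor\exp(\delta^2m/(8d_{\max}))\rfloor\}$, and $N_\delta\le(\Ncut_{\delta/2}+1)^{O(\delta^{-2}\log(1/\delta))}$.
\end{enumerate}
\end{theorem}

On regular graphs, then, our running time is linear in a count of ordinary cuts, unless that count reaches $\lfloor\exp(\delta^2n/16)\rfloor$. For general graphs we prove the linear bound only with fractional cuts.

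We can also describe the threshold rank itself, with no vertices discarded. A \emph{partial cut} is a nonzero $z\in\{0,\pm1\}^n$. Write $\langle z,z'\rangle_D=z^\top Dz'$, and call $-z^\top Az/\|z\|_D^2$ the \emph{gain} of $z$. Let $\kappa_\delta$ be the largest $t\ge0$ for which there are $t$ partial cuts of gain at least $\delta$ that pairwise satisfy $|\langle z,z'\rangle_D|\le\|z\|_D\|z'\|_D/t$.

\begin{theorem}\label{thm:exact}
For $0<\eps\le1/4$ there is $\delta=e^{-O(1/\sqrt\eps)}$ such that every graph satisfies
\[
\tfrac{\eps}{2}\,\kappa_{2\eps}\ \le\ \rank_{\le-\eps}(\bar A)\ \le\ 2(\kappa_\delta+1)^3/\delta .
\]
\end{theorem}

This answers the question of \cite{AHRS25} qualitatively, with losses independent of $n$.

\subsection{Techniques}

\paragraph{Enumeration with Arbitrary Weights.}
Normalize the objective by vertex weights $\nu$ in place of the degrees, obtaining a matrix $M_\nu$. Guess the position of an optimal solution along the eigenvectors of $M_\nu$ with eigenvalue above $\theta\approx\eps$. Up to an error $O(\theta)$, what remains is a concave maximization, so no semidefinite program is needed. The number of guesses is the volume of an ellipsoid, $\prod_{\lambda\ge\theta}O(\sqrt{\lambda/\theta})$.

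\paragraph{Choosing the Weights.}
Multiplying $\nu_i$ by $1+\eta$ lowers the logarithm of this volume by roughly $\eta\ell_i/2$, where $\ell_i$ is the squared mass of those eigenvectors at $i$. The total weight is fixed, so we can make progress whenever a noticeable share of the mass lies on vertices where $\ell_i/\nu_i$ is far above average. At the start there may be $\Omega(n)$ relevant eigenvectors. We therefore smooth the threshold and estimate the $\ell_i$ by sketching.

\paragraph{From a Local Optimum to Conflicts.}
We never need globally optimal weights. Once no progress is possible, a Gaussian combination of the eigenvectors has bounded variance at nearly every vertex. After truncation and scaling it is a feasible perturbation of a fixed fractional assignment. Two independent samples fail to be separated only if their difference falls in a small ellipsoid. The probability of this is at most a constant over the number of guesses.

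\subsection{Related Work}

\paragraph{Threshold rank algorithms.}
The closest work is \cite{AHRS25}. Our enumeration step follows their plan of guessing the nonconvex directions and rounding independently. Solving a convex quadratic program for each guess goes back to Vavasis \cite{Vav92}, and eigenspace enumeration for CSPs to \cite{Kol10,ABS15}. The hierarchy algorithms of \cite{GS11,GS12} are slower, but they also approximate the number of uncut edges multiplicatively, which we do not. The regularity approach of \cite{OGT13} needs control of both ends of the spectrum. It does not cover a disjoint union of many large cliques, for which $N_\delta=1$.

\paragraph{Reweighting and rounding.}
Our balanced weights are analogous to the change of density of Lewis \cite{Lew78} and to Forster's position \cite{For02}. The difference is that our subspace moves with the weights. The truncated Gaussian, and the logarithm that it costs, come from Charikar and Wirth \cite{CW04}. See \cite{KKT16} for Gaussian rounding over large alphabets.

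\paragraph{Eigenvalues and cuts.}
Alon et al.\ \cite{ACH10} showed that low discrepancy is equivalent to two-sided spectral expansion after a few vertices are deleted. Theorem~\ref{thm:char} is a one-sided statement of this kind for arbitrary rank. Trevisan \cite{Tre12} turns one negative eigenvalue into one partial cut of gain $e^{-O(1/\eps)}$, and Theorem~\ref{thm:exact} builds on his idea of separating coordinates by magnitude. The spectral comparison behind Theorem~\ref{thm:csp} refines an argument of \cite{BRS11,BHSV25,AHRS25}.

\paragraph{Lower bounds.}
Quadratic programming with one negative eigenvalue is NP-hard \cite{PV91}. Recent work shows that maximizing a positive semidefinite form over the cube is W[1]-hard in the rank, with lower bounds on the exponent under ETH \cite{DJ26,DFG26}. Theorem~\ref{thm:seth} determines the leading constant of the exponent and holds for simple graphs. Its gadget uses the relation between squaring and iterated tent maps, familiar from \cite{Yar17}.

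\section{Preliminaries}\label{sec:prelim}

We count arithmetic operations on real numbers. A Gaussian sample has unit cost, and diagonalizing an $r\times r$ matrix costs $\poly(r)$. The notation $\tO$ hides powers of $\log m$. Vectors in $\R^{nq}$ are divided into $n$ blocks. The matrix $J$ and vectors of vertex weights act on them block by block.

\paragraph{Quadratic instances.}
Let $\mu_i=d_i/(2m)$. We have $\Phi(y)=y^\top Wy$, where each edge contributes $\varphi_{ij}/(2m)$ to block $(i,j)$ of $W$. Put $B=JWJ$. On $\cP$, the function $\Phi(y)$ is $y^\top By$ plus an affine function, and
\begin{equation}\label{eq:rho}
\rho(y,y')=\tfrac14(y-y')^\top B(y-y').
\end{equation}
For a positive vector $\nu\in\R^n$ define
\[
M_\nu=\nu^{-1/2}B\nu^{-1/2},\qquad V_\theta(\nu)=\prod_{a:\ \lambda_a(M_\nu)\ge\theta}10\sqrt{\lambda_a(M_\nu)/\theta},
\]
with eigenvalues listed in decreasing order. Then $M=M_\mu$. Since $J\varphi J=J(\varphi-\frac12\one\one^\top)J$, the blocks of $M$ satisfy
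\begin{equation}\label{eq:blocks}
\|M_{ij}\|_F\le\tfrac q2\bar A_{ij},\qquad\text{and hence}\qquad\|M\|\le q/2 .
\end{equation}

To allow for sparsification, we call any symmetric $W$ with zero diagonal blocks and $\|M_\mu\|\le q$ a \emph{quadratic instance}. The definitions of $\Phi$, $\OPT$, $N_\delta$, $B$ and $M_\nu$ carry over. We write $s\ge n$ for a bound on its number of nonzero blocks.

A \emph{weighting} is a vector $\nu\ge\mu$ with $\sum_i\nu_i=2$. Every weighting has $\|M_\nu\|\le q$, and the min-max principle gives
\begin{equation}\label{eq:mono}
\lambda_a(M_\nu)\le\max\{\lambda_a(M_\mu),0\}.
\end{equation}

For MAX-CUT we identify fractional assignments with points $x\in[-1,1]^n$. Then $\Phi(x)=\frac12-x^\top Ax/(4m)$, and
\begin{equation}\label{eq:cutrho}
\rho(x,x')=-\frac{z^\top Az}{4m}=\Phi(z)-\frac12,\qquad\text{where }z=\frac{x-x'}2\in[-1,1]^n .
\end{equation}

\paragraph{Numerical tools.}

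\begin{fact}[Subspace iteration; see \cite{HMT11}]\label{fact:power}
Let $X\in\R^{nq\times nq}$ be symmetric with $\|X\|\le q$. Let $0<\theta,\zeta\le1$ and $\rank_{\ge\theta}(X)\le r\le nq$, and let $P$ project onto the eigenvectors with eigenvalue at least $2\theta$. Let $\Omega$ be an $nq\times r$ Gaussian matrix, and let $\Pi$ project onto the range of $(X+qI)^t\Omega$. For a suitable $t=O((q/\theta)\log(nq/\zeta))$, we have $\|(I-\Pi)P\|\le\zeta$ with probability at least $0.99$.
\end{fact}

Indeed, write $\Omega$ in the eigenbasis and split it into its top $r$ rows $\Omega_1$ and the rest $\Omega_2$. The error is at most $\|\Omega_2\Omega_1^{-1}\|\big(\frac{q+\theta}{q+2\theta}\big)^t$, and the first factor is $\poly(nq)$ with probability $0.99$.

\begin{fact}[Frank--Wolfe; see \cite{Jag13}]\label{fact:fw}
A concave function with $L$-Lipschitz gradient can be maximized to within $\theta$ over a compact convex set of diameter $R$ using $O(1+LR^2/\theta)$ gradient evaluations and linear optimizations over the set.
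\end{fact}

\section{Algorithm and Analysis}

The algorithm for Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item Sample a sparse quadratic instance that approximates the input.
\item Starting from $\nu=2\mu$, move weight to overloaded vertices until $\nu$ is balanced.
\item Enumerate a grid in the top eigenspace of $M_\nu$, and solve one concave program for each grid point.
\item Round the best solution one vertex at a time.
\end{enumerate}
We analyze steps 3 and 4 first, then step 2, and finally step 1. Until Section~\ref{sec:final}, fix a quadratic instance and $0<\theta\le1$, and put
\[
\gamma=\Big(\frac{\theta}{10^5q}\Big)^2,\qquad\zeta=\frac{\gamma}{10^6mq},\qquad\beta=\frac{\ln(1/\zeta)}\theta .
\]
Since $n\le2m$, we have $nq\zeta\le2\cdot10^{-6}\gamma$.

\subsection{Enumeration for a fixed weighting}

\begin{lemma}\label{lem:enum}
Given a weighting $\nu$ and a positive integer $r\ge\rank_{\ge\theta}(M_\nu)$, with probability at least $0.99$ one can find an assignment of value at least $\OPT-8\theta$ in time $(\poly(r)+V_\theta(\nu))\poly(q/\theta)\tO(s)$.
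\end{lemma}

\begin{proof}
We may assume $r\le nq$. Write $\lambda_a=\lambda_a(M_\nu)$.

\emph{A low-rank upper bound.} Take $P$ and $\Pi$ from Fact~\ref{fact:power} applied to $M_\nu$. Put $X=\Pi M_\nu\Pi$ and $H=(X-2\theta I)_+$, where $(\cdot)_+$ is the positive part. We claim that
\begin{equation}\label{eq:major}
M_\nu\preceq H+3\theta I .
\end{equation}
Compare $X$ with the block diagonal matrix $X'=PM_\nu P+(I-P)X(I-P)$, which satisfies
\[
(X'-2\theta I)_+\succeq P(M_\nu-2\theta I)P\succeq M_\nu-2\theta I .
\]
The matrix $(X-M_\nu)P=\Pi M_\nu(\Pi-I)P+(\Pi-I)PM_\nu$ has norm at most $2q\zeta$. Hence $X-X'=(X-M_\nu)P+P(X-M_\nu)(I-P)$ has Frobenius norm at most $4q\zeta\sqrt{nq}\le\theta$. Taking positive parts is a projection onto a convex cone, so it does not increase Frobenius distances. This proves \eqref{eq:major}.

Let $h_1\ge\dots\ge h_k>0$ be the nonzero eigenvalues of $H$. Interlacing gives $h_a+2\theta\le\lambda_a$. By diagonalizing an $r\times r$ matrix we can write $H=T^\top T$, where $T$ has $k$ orthogonal rows of squared lengths $h_a$.

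\emph{The grid.} For $y\in\cP$ put $z=\nu^{1/2}y$. Then $\|z\|^2\le2$, so $Tz$ lies in the ellipsoid $\{v:\sum_av_a^2/h_a\le2\}$. Let $\mathcal S$ consist of the points of $\sqrt{\theta/k}\,\mathbb Z^k$ in this ellipsoid. (If $k=0$, it is a single point.) Rounding coordinates toward zero shows that each $Tz$ is within $\sqrt\theta$ of $\mathcal S$.

The grid cubes centered at the points of $\mathcal S$ have half-diagonal $\sqrt\theta/2$. Since $\lambda_a\ge\max\{h_a,\theta\}$, they lie in the ellipsoid with semi-axes $2\sqrt{\lambda_a}$. The unit ball has volume at most $(2\pi e/k)^{k/2}$, so
\[
|\mathcal S|\le\prod_{a\le k}2\sqrt{2\pi e}\sqrt{\lambda_a/\theta}\le0.83^k\,V_\theta(\nu).
\]
We can list $\mathcal S$ coordinate by coordinate in time $\poly(k)$ per point, because every feasible prefix extends by zeros. The factor $0.83^k$ absorbs all powers of $k$.

\emph{The concave programs.} For $v\in\mathcal S$ let
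\[
F_v(y)=\Phi(y)-\|Tz-v\|^2-3\theta\|z\|^2\ \le\ \Phi(y).
\]
On $\cP$ this agrees with a quadratic in $z$ whose Hessian is $2(M_\nu-H-3\theta I)$. That matrix is negative semidefinite by \eqref{eq:major} and has norm $O(q)$. The set $\nu^{1/2}\cP$ is a product of simplices of diameter $O(1)$. By Fact~\ref{fact:fw}, we can maximize $F_v$ to within $\theta$ in $O(q/\theta)$ steps, each of cost $O(q^2s+knq)$.

For some $v\in\mathcal S$, an optimal assignment has $F_v\ge\OPT-7\theta$. So the best $y$ that we find has $\Phi(y)\ge\OPT-8\theta$. Finally, $\Phi$ is affine in each block, so we can make the blocks integral one at a time without decreasing it.
\end{proof}

\subsection{Balanced weightings give many conflicts}

We replace the sharp threshold at $\theta$ by the increasing function
\[
\psi(\lambda)=\sigma(\lambda)^2,\qquad\sigma(\lambda)=\frac1{1+e^{-\beta(\lambda-\theta)}} .
\]
It satisfies $0<\psi<1$, with $\psi\ge1/4$ on $[\theta,\infty)$ and $\psi\le\zeta$ on $(-\infty,\theta/2]$. The \emph{load} $\ell_i\ge0$ of vertex $i$ is the trace of the $i$th diagonal block of $\psi(M_\nu)$. The total load $K=\sum_i\ell_i$ satisfies
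\begin{equation}\label{eq:K}
\tfrac14\rank_{\ge\theta}(M_\nu)\le K\le1+\rank_{\ge\theta/2}(M_\nu).
\end{equation}

\begin{definition}
A vertex $i$ is \emph{overloaded} if $\ell_i>8K\nu_i$. The weighting $\nu$ is \emph{balanced} if $K<1/4$, or if the overloaded vertices have total load at most $\gamma K$.
\end{definition}

\begin{lemma}\label{lem:conflict}
There is $\delta_0=\Omega(\theta/(q\log(q/\theta)))$ such that every balanced weighting satisfies
\[
\max\{2^K,V_\theta(\nu)\}\le96\,N_{\delta_0}.
\]
\end{lemma}

\begin{proof}
If $K<1/4$, then $V_\theta(\nu)=1$ by \eqref{eq:K} and the claim holds. Assume $K\ge1/4$. Let $u_a$ be orthonormal eigenvectors of $M_\nu$ with eigenvalues $\lambda_a$. Put $\psi_a=\psi(\lambda_a)$ and $\mathcal I=\{a:\lambda_a\ge\theta/2\}$. With independent standard Gaussians $\xi_a$, define
\[
z=K^{-1/2}\sum_{a\in\mathcal I}\sqrt{\psi_a}\,\xi_au_a .
\]
Then $\E\|z_i\|^2\le\ell_i/K$ and $\E\|z\|^2\le1$. Each block $z_i$ sums to zero, because $z$ lies in the range of $M_\nu$.

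\emph{Step 1: two samples are rarely close.} Let $z'$ be an independent copy of $z$. The quantity $Q=(z-z')^\top M_\nu(z-z')$ has the distribution of $\frac2K\sum_{a\in\mathcal I}\lambda_a\psi_a\xi_a^2$. Apply Markov's inequality to $\exp(-1000KQ/\theta)$, and use $K\le1+\sum_{a\in\mathcal I}\psi_a$. This gives
\[
\Pr[Q\le\theta/1000]\le e\prod_{a\in\mathcal I}e^{\psi_a}\big(1+4000\psi_a\lambda_a/\theta\big)^{-1/2}.
\]
Since $1+2000\psi_a\ge2001^{\psi_a}$, every factor is at most $(e/\sqrt{2001})^{\psi_a}\le2^{-\psi_a}$. If $\lambda_a\ge\theta$, then $\psi_a\ge1/4$, and the factor is also at most $e\sqrt{\theta/(1000\lambda_a)}\le(10\sqrt{\lambda_a/\theta})^{-1}$. Therefore
\begin{equation}\label{eq:small}
\Pr[Q\le\theta/1000]\le p:=\frac6{\max\{2^K,V_\theta(\nu)\}} .
\end{equation}

\emph{Step 2: truncation changes little.} Let $\tau_{i\alpha}$ be the standard deviation of $z_{i\alpha}/\sqrt{\nu_i}$, and put $L=\sqrt{2\ln(6q/\gamma^2)}$. Obtain $\hat z$ from $z$ by zeroing block $i$ if $i$ is overloaded, or if $|z_{i\alpha}|>L\tau_{i\alpha}\sqrt{\nu_i}$ for some $\alpha$. The second event has probability at most $2qe^{-L^2/2}=\gamma^2/3$. A centered Gaussian vector satisfies $\E\|z_i\|^4\le3(\E\|z_i\|^2)^2$. So balance and Cauchy--Schwarz give
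\[
\E\|z-\hat z\|^2\le\gamma+\gamma\sum_i\E\|z_i\|^2\le2\gamma .
\]
Call $z$ \emph{good} if $\|z\|^2\le4$ and $\|z-\hat z\|^2\le8\gamma$. This has probability at least $1/2$. If $z$ and $z'$ are good and $Q>\theta/1000$, then
\begin{equation}\label{eq:trunc}
(\hat z-\hat z')^\top M_\nu(\hat z-\hat z')\ge Q-q\cdot8\cdot2\sqrt{8\gamma}\ge\theta/2000 .
\end{equation}

\emph{Step 3: truncated samples give fractional assignments.} If $i$ is not overloaded, then $\sum_\alpha\tau_{i\alpha}^2\le8$, so $\sum_\alpha\tau_{i\alpha}\le\sqrt{8q}$. Hence there is a fixed $y^0\in\cP$ with $y^0_{i\alpha}\ge\tau_{i\alpha}/\sqrt{8q}$ for all such $i$ and all $\alpha$. Put
\[
y=y^0+\frac{\nu^{-1/2}\hat z}{L\sqrt{8q}} .
\]
Its entries are nonnegative and its blocks sum to one, so $y\in\cP$. By \eqref{eq:rho}, any two samples that satisfy \eqref{eq:trunc} give assignments in $\delta_0$-conflict, where $\delta_0=\theta/(64000\,qL^2)$.

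\emph{Step 4: extracting a family.} If $p>1/2$, the lemma follows from $N_{\delta_0}\ge1$. Otherwise draw $t=\lfloor1/(2p)\rfloor\ge1/(4p)$ independent samples. Discard those that are not good, and discard one member of each pair with $Q\le\theta/1000$. By \eqref{eq:small}, the expected number left is at least $t/2-pt^2/2\ge t/4$. Thus $N_{\delta_0}\ge1/(16p)$, as claimed.
\end{proof}

\subsection{Finding a balanced weighting}

\begin{lemma}\label{lem:balance}
In time $\poly(q/\theta)\tO(s)$, with probability at least $0.99$, one can find a balanced weighting $\nu$ and a positive integer $r$ with $\rank_{\ge\theta}(M_\nu)\le r\le O(K+1)$.
\end{lemma}

\begin{proof}
For a set $S$ of vertices, write $\ell(S)$ and $\nu(S)$ for the sums over $S$.

\emph{Estimating loads.} The function $\sigma$ is analytic and bounded by $1$ in the strip $|\operatorname{Im}\lambda|\le\pi/(2\beta)$. By Bernstein's theorem on Chebyshev approximation, some polynomial $\tilde\sigma$ of degree $O(q\beta\log(q\beta/\zeta))$ is within $\zeta/(10q)$ of $\sigma$ on $[-q,q]$. The load $\ell_i$ is the sum of the squared lengths of $q$ rows of $\sigma(M_\nu)$. As in \cite{SS11}, multiply $\tilde\sigma(M_\nu)$ by $O(\log(mq/\theta))$ fresh Gaussian vectors and apply the Johnson--Lindenstrauss lemma. In time $\poly(q/\theta)\tO(s)$ this gives estimates with
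\[
|\tilde\ell_i-\ell_i|\le0.01\,\ell_i+\zeta\qquad\text{for all }i .
\]
The failure probability can be made any fixed power of $\theta/(mq)$. So we may assume that the estimates hold in all the iterations below.

\emph{The iteration.} Start with $\nu=2\mu$. In each iteration put $\tilde K=\sum_i\tilde\ell_i$ and $S=\{i:\tilde\ell_i\ge7\tilde K\nu_i\}$. If $\tilde K<1/5$ or $\tilde\ell(S)\le\frac34\gamma\tilde K$, stop and return $\nu$ and $r=\lceil5\tilde K\rceil+1$. Otherwise replace $\nu$ by
\[
\nu'_i=\mu_i+(1-\eta\,\nu(S))(\nu_i-\mu_i)+\eta\,\nu_i\one_{i\in S},\qquad\eta=\frac{c_1\gamma\theta}{\beta q^2},
\]
where $c_1$ is a small constant. This is again a weighting, because $\sum_i(\nu_i-\mu_i)=1$.

If $\tilde K<1/5$, then $K<1/4$. If not, then $K\ge1/8$, $|\tilde K-K|\le0.02K$ and $\zeta\le10^{-4}K\nu_i$ for all $i$. In that case $S$ contains every overloaded vertex, and $\ell_i\ge6K\nu_i$ on $S$. It follows that the returned weighting is balanced, and \eqref{eq:K} gives the bounds on $r$. It also follows that whenever an update is made,
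\begin{equation}\label{eq:update}
K\ge1/8,\qquad\ell(S)\ge\gamma K/2,\qquad K\nu(S)\le\ell(S)/6 .
\end{equation}

\emph{The potential.} To bound the number of updates, define
\[
f(\lambda)=\frac{\psi(\lambda)}{\sqrt{\lambda^2+\theta^2}},\qquad\phi(\lambda)=\int_{-q}^\lambda f,\qquad\Psi(\nu)=\Tr\phi(M_\nu).
\]
We use three elementary properties of these functions:
\begin{enumerate}
\item[(i)] $\psi(\lambda)/3-2\zeta\le\lambda f(\lambda)\le\psi(\lambda)$ for all $\lambda$. To check this, treat $\lambda\ge\theta/2$ and $\lambda<\theta/2$ separately.
\item[(ii)] $\ln f$ is $3\beta$-Lipschitz. Hence $|f(\lambda)-f(\lambda')|\le3\beta|\lambda-\lambda'|(f(\lambda)+f(\lambda'))$.
\item[(iii)] $\Tr f(M_\nu)\le K/\theta$. Also $0\le\Psi(\nu)\le2qK/\theta$, because $\psi$ is increasing.
\end{enumerate}

Write $\nu'_i=(1+g_i)\nu_i$. Then $g_i=\eta\one_{i\in S}-\eta\nu(S)(1-\mu_i/\nu_i)$, so $|g_i|\le2\eta$. Viewing $g$ as a diagonal matrix, we have
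\[
\Delta:=M_{\nu'}-M_\nu=-\tfrac12(gM_\nu+M_\nu g)+\mathcal E,\qquad\|\mathcal E\|=O(q\eta^2),\quad\|\Delta\|=O(q\eta).
\]
We expand $h(t)=\Tr\phi(M_\nu+t\Delta)$ to second order on $[0,1]$.

Let $p_i$ be the trace of the $i$th diagonal block of $M_\nu f(M_\nu)$. By (i), $\ell_i/3-2q\zeta\le p_i\le\ell_i$. By (iii), the first derivative is
\[
h'(0)=\Tr(f(M_\nu)\Delta)=-\sum_ig_ip_i+O(q\eta^2K/\theta).
\]
By \eqref{eq:update}, its main term satisfies
\[
-\sum_ig_ip_i\le-\tfrac13\eta\,\ell(S)+2\eta nq\zeta+\eta\,\nu(S)K\le-\eta\gamma K/13 .
\]
For the second derivative, work in an eigenbasis of $M_\nu+t\Delta$, with eigenvalues $\lambda_a$. The divided difference formula and (ii) give
\[
h''(t)=\sum_{a,b}\frac{f(\lambda_a)-f(\lambda_b)}{\lambda_a-\lambda_b}\Delta_{ab}^2\le6\beta\|\Delta\|^2\,\Tr f(M_\nu+t\Delta),
\]
where the quotient means $f'(\lambda_a)$ if $\lambda_a=\lambda_b$. By Weyl's inequality, (ii) and (iii), the last trace is at most $e^{3\beta\|\Delta\|}K/\theta=O(K/\theta)$. So for small enough $c_1$,
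\[
\Psi(\nu')-\Psi(\nu)\le-\eta\gamma K/13+O(\beta q^2\eta^2K/\theta)\le-\eta\gamma K/20 .
\]

By (iii), each update therefore multiplies $\Psi$ by at most $1-\eta\gamma\theta/(40q)$. Initially $\Psi\le2nq^2/\theta$. Before any update we have $\Psi\ge\eta\gamma/160$, since $K\ge1/8$ and $\Psi$ stays nonnegative. Hence there are at most $\poly(q/\theta)\log^2(2m)$ updates.
\end{proof}

\subsection{Removing the dependence on $m$}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=4\eps$. Choose $c$ so that $\delta\le\min\{\eps,\delta_0/3\}$, with $\delta_0$ from Lemma~\ref{lem:conflict}.

We first sparsify by standard importance sampling. Write $\mu^{-1/2}W\mu^{-1/2}=\sum_eX_e$, where for $e=ij$ the matrix $X_e$ consists of the block $\varphi_{ij}/\sqrt{d_id_j}$ and its transpose. Choose a uniform vertex and then a uniform incident edge. This selects $e$ with probability $p_e=(1/d_i+1/d_j)/n$. The random matrix $X_e/p_e$ has norm at most $qn$. Its second moment $\sum_eX_e^2/p_e$ is block diagonal, and the $i$th block has norm at most $\sum_{j\sim i}\frac{q^2}{d_id_j}\cdot nd_j=q^2n$. By the matrix Bernstein inequality \cite{Tro12}, averaging $O(q^2n\log(nq)/\delta^2)$ samples gives, with probability $0.99$, a matrix $W'$ with
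\[
\|\mu^{-1/2}(W'-W)\mu^{-1/2}\|\le\delta .
\]
By \eqref{eq:blocks}, $W'$ is a quadratic instance. Its objective differs from $\Phi$ by at most $\delta$ on $\cP$. So every $3\delta$-conflict for $W'$ is a $\delta$-conflict for $W$.

Apply Lemma~\ref{lem:balance} and then Lemma~\ref{lem:enum} to $W'$. The resulting assignment has value at least $\OPT-8\theta-2\delta\ge\OPT-34\eps$ in the original instance. Since $\poly(r)=O(2^K)$, the running time is
\[
\max\{2^K,V_\theta(\nu)\}\cdot\poly(q/\eps)\cdot\tO(n),
\]
where $K$ and $V_\theta(\nu)$ refer to $W'$. By Lemma~\ref{lem:conflict}, the first factor is at most $96N_\delta$.

It remains to compare this factor with $V_\eps$. Let $\lambda'_a$ be the eigenvalues of $M_\nu$ for $W'$. If $\lambda'_a\ge2\eps$, then \eqref{eq:mono} and Weyl's inequality give $\lambda_a(M)\ge\lambda'_a-\eps\ge\lambda'_a/2\ge\eps$. Hence $V_\theta(\nu)\le V_\eps$. By \eqref{eq:K}, also $2^K\le2^{1+\rank_{\ge\eps}(M)}\le2V_\eps$.
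\end{proof}

\section{Threshold Rank and the Conflict Number}\label{sec:rank}

\subsection{The label-extended matrix}

The next proof uses the tensor-square construction of \cite{BRS11,BHSV25,AHRS25}. We bound the operator norm of the resulting matrix where they bound its Frobenius norm, and this saves a factor $\eps^{-2}$.

\begin{lemma}\label{lem:rank}
If $k=\rank_{\ge\eps^2}(\bar A)$ and $u\ge\eps$, then $\rank_{\ge qu}(M)\le k/(3u^2)$.
\end{lemma}

\begin{proof}
Let $P=UU^\top$ project onto the eigenvectors of $M$ with eigenvalue at least $qu$, and let $t$ be its rank. Put $v_i=\sqrt{\Tr P_{ii}}$, so that $\|v\|^2=t$. Define $X_{ij}=\|P_{ij}\|_F^2/(v_iv_j)$, with $X_{ij}=0$ if $v_iv_j=0$.

If $U_i$ is the $i$th block of rows of $U$, then $\|P_{ij}\|_F^2=\langle U_i^\top U_i,U_j^\top U_j\rangle$. So $X\succeq0$. Also $\Tr X\le t$, because $\|P_{ii}\|_F\le v_i^2$. The identity $P^2=P$ gives $Xv=v$. Since $X$ is nonnegative and $v$ is positive on its support, $\|X\|\le1$. Consequently $\langle\bar A,X\rangle\le\eps^2t+k$.

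On the other hand, \eqref{eq:blocks} gives $qut\le\langle M,P\rangle\le\frac q2\sum_{i,j}\bar A_{ij}\|P_{ij}\|_F$. By Cauchy--Schwarz,
\[
4u^2t^2\le\langle\bar A,X\rangle\cdot v^\top\bar Av\le(\eps^2t+k)\,t .
\]
Since $u\ge\eps$, this gives $3u^2t\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
If $q\eps>1/4$, any assignment will do. Otherwise apply Theorem~\ref{thm:main} with accuracy $q\eps$. By Lemma~\ref{lem:rank}, at most $k/(4^j\eps^2)$ eigenvalues of $M$ lie in $[2^jq\eps,2^{j+1}q\eps)$. Therefore
\[
\ln V_{q\eps}\le\sum_{j\ge0}O(j+1)\,\frac{k}{4^j\eps^2}=O(k/\eps^2).
\]
The factor $\poly(1/\eps)$ is absorbed because $k\ge1$.
\end{proof}

\subsection{Graphs with few conflicting cuts}

\begin{proof}[Proof of \eqref{eq:upper} and Theorem~\ref{thm:char}(a)]
Let $\Pi$ project onto the $k$ eigenvectors of $\bar A$ with eigenvalue at most $-\delta$. Suppose that $x,x'$ are in $\delta$-conflict, and put $w=\mu^{1/2}(x-x')/2$, so $\|w\|\le1$. By \eqref{eq:cutrho},
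\[
2\delta\le-w^\top\bar Aw\le\delta+\|\Pi w\|^2 .
\]
So $x\mapsto\Pi\mu^{1/2}x$ maps a conflicting family to a $2\sqrt\delta$-separated subset of a $k$-dimensional unit ball. Comparing volumes gives \eqref{eq:upper}.

The edges that meet a set $Z$ with $\sum_{i\in Z}d_i\le2\eps m$ contribute at most $\eps$ to $\rho$. Applying the same argument to $\bar A$ with $Z$ zeroed out gives the first inequality in (a).

For the second, take $\theta=\eps^2/2$. Lemmas~\ref{lem:balance} and~\ref{lem:conflict} give a weighting $\nu$ such that $k=\rank_{\ge\theta}(M_\nu)$ satisfies $10^k\le96N_{\delta_0}$. The set $Z=\{i:\nu_i>2\mu_i/\eps\}$ has $\mu(Z)\le\eps$. If $x$ vanishes on $Z$ and $-x^\top Ax/(2m)\ge\eps\sum_i\mu_ix_i^2$, then $-x^\top Ax/(2m)\ge\theta\sum_i\nu_ix_i^2$. By the min-max principle, $k^*_\eps\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(b)]
Round each coordinate of each member of a conflicting family independently to $\pm1$, preserving its mean. By \eqref{eq:cutrho}, the expectation of $\rho$ for each pair is unchanged, and the two values at vertex $i$ affect it by at most $2\mu_i$. Suppose that every vertex with a fractional value has $\mu_i\le\eta$. By McDiarmid's inequality, $\rho$ then drops by $u$ or more with probability at most $\exp(-u^2/(2\eta))$. Taking $u=\delta/2$ and $\eta=d_{\max}/(2m)$, a union bound over pairs proves the first inequality.

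For the second, put $t=\Ncut_{\delta/2}+1$ and $\eta=\delta^2/(64\ln t)$. At most $1/\eta$ vertices have $\mu_i>\eta$. Suppose that $N_\delta\ge t\lceil8/\delta\rceil^{1/\eta}$. Then some $t$ members of a conflicting family agree to within $\delta/4$ on each of these vertices. Set these coordinates to $1$ in all $t$ members, which changes each $\rho$ by at most $\delta/4$. Round the other coordinates and take $u=\delta/4$. Each pair fails with probability at most $t^{-2}$. So there are $t$ cuts pairwise in $\delta/2$-conflict, a contradiction.
\end{proof}

\subsection{Graphs with few negative eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Pi$ project onto the $k$ eigenvectors of $\bar A$ with eigenvalue at most $-\eps$. Take $t=\kappa_{2\eps}$ partial cuts $z^a$ as in the definition, and put $u_a=D^{1/2}z^a/\|z^a\|_D$. Their Gram matrix has norm at most $2$. Hence
\[
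2\eps t\le-\sum_au_a^\top\bar Au_a\le\eps t+\sum_a\|\Pi u_a\|^2\le\eps t+2k,
\]
which is the lower bound.

For the upper bound, choose a Lipschitz function $\chi:\R\to[0,1]$ supported on $[0,R]$, with $\int\chi^2=1$ and $\int\chi'^2\le\eps/2$. A half period of a sine works, with $R=O(1/\sqrt\eps)$. Put $\delta=\eps e^{-R}/9$. For $s\in\R$ define the odd function $r_s(x)=x\,\chi(s-\ln|x|)$. Then
\begin{equation}\label{eq:scales}
\Big|\int r_s(x)r_s(y)\,ds-xy\Big|\le\frac\eps4(x^2+y^2),\qquad\int r_s'(x)^2\,ds\le2,\qquad\int e^s|r_s(x)|\,ds\le e^Rx^2 .
\end{equation}
The first bound follows from $1-\int\chi(s)\chi(s+u)\,ds\le\frac{u^2}2\int\chi'^2$ and $|xy|\ln^2|x/y|\le x^2+y^2$. The other two follow by substitution.

Suppose that $k\ge2t^3/\delta$. It suffices to construct $t$ partial cuts as in the definition of $\kappa_\delta$. Given fewer than $t$ of them, $z^1,z^2,\dots$, put
\[
A'=A+t^2\sum_a\frac{Dz^a(Dz^a)^\top}{\|z^a\|_D^2}.
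\]
Any $z\in\{0,\pm1\}^n$ with $z^\top A'z+\delta\|z\|_D^2<0$ extends the list, because $z^\top Az\ge-\|z\|_D^2$. We show that such a $z$ exists.

Since $\sum_iA'_{ii}/d_i\le t^3$, at most $t^3/\delta$ vertices have $A'_{ii}>\delta d_i$. So there is a subspace of dimension $k'\ge t^3/\delta\ge8t^3/\eps$ whose vectors vanish on these vertices and satisfy $x^\top Ax\le-\eps\|x\|_D^2$. Let $g$ be a standard Gaussian in this subspace for the inner product $\langle\cdot,\cdot\rangle_D$, and apply $r_s$ coordinatewise.

The variable $\langle r_s(g),z^a\rangle_D$ has mean zero. By the Gaussian Poincar\'e inequality, its second moment is at most $\sum_id_i(z_i^a)^2\,\E\,r_s'(g_i)^2$. The first two bounds in \eqref{eq:scales} now give
\[
\int\E\,r_s(g)^\top A'r_s(g)\,ds\le-\eps k'/2+2t^3\le-\eps k'/4 .
\]
Given $s$ and $g$, independently let $z_i=\operatorname{sign}(g_i)$ with probability $e^{-s}|r_s(g_i)|\le1$, and $z_i=0$ otherwise. The conditional mean of $z$ is $e^{-s}r_s(g)$, and the variances add at most $\delta\,\E\|z\|_D^2$ to $\E\,z^\top A'z$. By the third bound in \eqref{eq:scales},
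\[
\int e^{2s}\,\E\big[z^\top A'z+\delta\|z\|_D^2\big]\,ds\le-\eps k'/4+2\delta e^Rk'<0 .
\]
So some outcome $z$ extends the list.
\end{proof}

\section{Lower Bounds}

\subsection{The exponent}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
Fix $w$ and take a $w$-CNF formula with $(k-1)h$ variables, indexed by $(i,j)\in[k-1]\times[h]$. It has $\poly(h)$ distinct clauses. We encode each group of $h$ variables using one negative eigenvalue.

\emph{Step 1: a quadratic program.} For each variable introduce $p^+_{ij},p^-_{ij}\in[0,1]$, one for each of its literals. For each clause $C$ introduce $u_C\in[0,1]$, and let $p(C)$ be the sum of the variables of its literals. Write $s_{ij}=p^+_{ij}+p^-_{ij}$ and $t_{ij}=p^+_{ij}-p^-_{ij}$, and set $t_{i,h+1}=1$. With $a=2+2/h$ and $\omega_j=(a^2+1/h)^{-j}$, define
\[
Q=\sum_{i,j}\omega_j\Big[s_{ij}^2-t_{ij}^2+h\,(t_{i,j+1}-as_{ij}+a-1)^2\Big]+\sum_C\Big(p(C)-\frac1{h+1}-wu_C\Big)^2 .
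\]
Since $s_{ij}^2-t_{ij}^2=4p^+_{ij}p^-_{ij}$, this is a sum of nonnegative terms.

Suppose that the formula is satisfiable. For $j=h,\dots,1$, set $s_{ij}=(t_{i,j+1}+a-1)/a$ and $t_{ij}=\pm s_{ij}$, with the sign given by a satisfying assignment. By induction, $s_{ij}\in[\frac1{h+1},1]$. Every clause then has $p(C)\in[\frac1{h+1},w]$, so a suitable choice of the $u_C$ gives $Q=0$.

Conversely, put $\xi=1/(2w(h+1))$ and suppose that $Q<\omega_h\xi^2$. Then $\min\{p^+_{ij},p^-_{ij}\}<\xi/2$ for every variable. Declare the literal with the larger value true. An unsatisfied clause would have $p(C)<\frac1{4(h+1)}$ and would contribute more than $\xi^2$ to $Q$. So the formula is satisfiable. As $\omega_h\ge e^{-3}4^{-h}$, the minimum of $Q$ is $\Omega(4^{-h}/h^2)$ for unsatisfiable formulas.

Next, Cauchy--Schwarz gives, for $j<h$,
\[
\omega_{j+1}t_{i,j+1}^2\le\omega_j\big[s_{ij}^2+h(t_{i,j+1}-as_{ij})^2\big].
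\]
So the homogeneous quadratic part of $Q$ is nonnegative on the subspace where all $t_{i1}=0$. This subspace has codimension $k-1$.

\emph{Step 2: a homogeneous form with nonnegative entries.} Rescale the variables to $z\in[-1,1]^{n_0-1}$, where $n_0=\poly(h)$, and write $Q=z^\top Q_2z+2v^\top z+c_0$. Put $\Gamma=2\|v\|_1+2|c_0|$ and
\[
\hat Q(z_0,z)=z^\top Q_2z+2z_0v^\top z+(c_0-\Gamma)z_0^2 .
\]
For $z_0\in[0,1]$ we have $\hat Q(z_0,z)\ge Q(z)-\Gamma$, with equality at $z_0=1$. Since $\hat Q$ is even, its minimum over $[-1,1]^{n_0}$ is $\min Q-\Gamma$. It has at most $k$ negative eigenvalues.

Divide $\hat Q$ by $\poly(h)$ so that its matrix $R$ has entries in $[-1,1]$, and let $r^*$ be its minimum over the cube. An estimate of $r^*$ within $4^{-h}/\poly(h)$ decides the formula. Define
\[
U=\frac12\begin{pmatrix}\one\one^\top+R&\one\one^\top-R\\ \one\one^\top-R&\one\one^\top+R\end{pmatrix}.
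\]
Its entries lie in $[0,1]$ and its rows sum to $n_0$. Its quadratic form at $(y,y')$ is
\[
\tfrac12\big(\one^\top(y+y')\big)^2+\tfrac12(y-y')^\top R(y-y').
\]
So $U$ has at most $k$ negative eigenvalues, and its minimum over the cube is $2r^*$.

\emph{Step 3: a simple graph.} Replace each index of $U$ by $T$ vertices, so that $n=2n_0T$. Join each pair of distinct vertices independently, with probability equal to the corresponding entry of $U$. By Chernoff's bound and the standard norm bound for random symmetric matrices, with high probability all degrees are at least $n/4$ and $\|A-U\otimes\one\one^\top\|=O(\sqrt n)$. Hence at most $k$ eigenvalues of $\bar A$ lie below $-O(n^{-1/2})$. Since $A$ has zero diagonal,
\[
\min_{x\in\{\pm1\}^n}x^\top Ax=\min_{x\in[-1,1]^n}x^\top Ax=2T^2r^*\pm O(n^{3/2}).
\]

Take $\eps=4^{-h}h^{-C}$ and $n=\Theta(\eps^{-2})$, with both constants large. Then $\rank_{\le-\eps}(\bar A)\le k$. A cut of value at least $\OPT-\eps\log^2(1/\eps)$ determines $r^*$ within $O(n_0^2\,\eps\log^2(1/\eps))$, and so decides the formula. Since $m=O(\eps^{-4})$, the supposed algorithm does this in time $2^{2(\alpha+4b)h}\poly(h)$. The ratio $2(\alpha+4b)/(k-1)$ is less than $1$ and does not depend on $w$. This contradicts SETH.

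For the last assertion, recall from \eqref{eq:upper} that these graphs have $N_\eps\le(2/\sqrt\eps)^k$. Suppose that either term in Theorem~\ref{thm:cut} could be raised to the power $1-c$. Run that algorithm at the accuracy for which its $\delta$ equals $\eps$. Its error is $O(\eps\log(1/\eps))$, and its time is $O(\eps^{-(1-c)k/2-b}m^b)$ for some $b$ independent of $k$. For large $k$ we have just excluded this.
\end{proof}

\subsection{The scale of a conflict}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
(a) Khot and O'Donnell \cite{KO09} proved the following under the Unique Games Conjecture. There is a constant $C'$ such that, for all small $\eps$, it is NP-hard to distinguish graphs with $\OPT\ge\frac12+2\eps$ from graphs with $\OPT\le\frac12+C'\eps/\log(1/\eps)$. (Edge weights can be rounded to parallel edges.) Let $\delta=2C'\eps/\log(1/\eps)$. By \eqref{eq:cutrho}, graphs of the second kind have $N_\delta=1$.

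Run an $(\eps,\delta)$-adaptive algorithm for $F(1)\poly(m)$ steps. Accept if it has not halted, or if it returns a cut of value at least $\frac12+\eps$. This distinguishes the two kinds with probability at least $2/3$, so $\mathrm{NP}\subseteq\mathrm{BPP}$.

(b) We may assume $c<1$. Minzer and Zheng \cite{MZ24} proved that, for arbitrarily large $q$, it is NP-hard to distinguish 2CSPs over $[q]$ with $\OPT\ge3/4$ from those with $\OPT\le q^{-1+c/2}$. Since $\rho\le\OPT$ always, instances of the second kind have $N_{q^{-1+c}}=1$. The same argument applies, with acceptance threshold $1/2$.
\end{proof}

\end{document}
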